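\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[noadjust]{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\rk}{R_K}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Fm}{F_{\mathrm{m}}}
\newcommand{\Fw}{F_{\mathrm{w}}}

\title{A Short Proof of the Secure Storage Capacity \\ of the DNA Wiretap Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vippathalla and Kashyap determined the secure storage capacity of the
noise-free DNA wiretap channel, with and without a shared key. We give a
short, self-contained proof of their theorem for all sampling
distributions and all key rates, under strong secrecy. The converse
rests on the observation that an eavesdropper who sees which molecules
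were sampled, but not their multiplicities in the stored pool, lacks at
most two bits per stored molecule. This reduces the converse to one count
of multisets. Achievability follows from the rank of a random binary
matrix.
\end{abstract}

\section{Introduction}\label{sec:intro}

A DNA storage system keeps its data in an unordered pool of $M$ molecules
of length $L$. A reader obtains a random number of copies of each
molecule, and misses some molecules altogether. Shomorony and Heckel
\cite{SH} modeled this process as a \emph{shuffling-sampling channel} and
found its capacity. Vippathalla and Kashyap \cite{VK} considered a pool
written by Alice and read by two parties. Bob knows the primers that
amplify the data, and misses each molecule with probability $p_0$. Eve
does not know them, and misses each molecule with probability $q_0$. The
main result of \cite{VK} is that, for $L\sim\beta\log M$ and $q_0\ge p_0$,
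the supremum of the rates at which data can be conveyed to Bob and
concealed from Eve is $(1-1/\beta)(q_0-p_0)$. A shared key adds its own
rate to this quantity, up to the capacity of Bob's channel.

Both halves of the proof in \cite{VK} are long. The converse
single-letterizes a channel between frequency vectors, and then solves two
constrained optimization problems in about $M$ variables. The
achievability argument uses information stability and channel
resolvability. A counting converse is given in \cite[Appendix~D]{VK}, but
only for an Eve who never reads a molecule twice, and the authors report
that they could not extend it \cite[Section~V]{VK}. The obstacle is that
Alice may store the same string several times. In general, Eve cannot tell
repeated reads of one molecule from reads of several identical molecules.
A genie cannot simply tell her, because a converse for a stronger Eve does
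not imply a converse for the actual one.

\subsection{Proposed strategy: Paying for the multiplicities}

We leave Eve's observation as it is, and bound the entropy of what she is
missing. She sees at most $M$ distinct strings, and their multiplicities
among the stored molecules that she sampled add up to at most $M$. There
are at most $2^{2M}$ such lists of multiplicities. Since rates are
normalized by $ML$ and $L\to\infty$, a loss of $2M$ bits has no effect on
the capacity. What remains of Bob's advantage is the multiset of molecules
that he samples and Eve does not. Under a monotone coupling of the two
channels, this multiset has $M[q_0-p_0]^+$ elements on average, and each
element is worth $L-\log M$ bits, up to a constant.

\subsection{Main contribution}

We prove Theorems~2 and~3 of \cite{VK} in full. Besides elementary
properties of entropy, the proof uses only Fano's inequality, the data
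processing inequality and Hoeffding's inequality. The converse extends the
counting approach to every sampling distribution, and treats $q_0\ge p_0$
and $q_0<p_0$ together. It needs no single-letterization, optimization or
concentration bound. The achievability argument uses one linear code for
all values of the parameters. Neither part invokes an earlier capacity
theorem.

\subsection{Related work}

The theorems are due to \cite{VK}, which contains the only earlier proof
that we know of. Our converse takes from \cite{SH} the reduction of Bob's
observation to the multiset of stored molecules that he samples, and the
idea of counting multisets. Coupling the two channels and counting what
Bob has beyond Eve is the method of \cite[Appendix~D]{VK}. For ordinary
erasures, the corresponding argument appears in the work of Subramanian
and McLaughlin \cite{SM}. The splitting of strings into prefixes and
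suffixes in Lemma~\ref{lem:count}(i) is the Elias--Fano representation
\cite{Elias,Fano}. The step that we add is Lemma~\ref{lem:count}(ii),
which removes the restriction on Eve's sampling distribution.

Our code is assembled from known ideas. Molecules are indexed as in
\cite{SH,VK}. The payload is a coset code of Ozarow and Wyner \cite{OW},
in the nested form used in \cite{SM}. Strong secrecy is deduced from a
rank condition, as was done by Suresh \emph{et al.}
\cite[Lemma~1]{Suresh}. Combining a one-time pad with a wiretap code goes
back to Yamamoto \cite{Yamamoto}; see also Kang and Liu \cite{KL}. Levick,
Heckel and Shomorony \cite{LHS} used random binary matrices to simplify
achievability proofs for DNA channels without an eavesdropper.

\subsection{Notation}

Logarithms are binary, $[M]:=\{1,\ldots,M\}$, and $[x]^+:=\max\{x,0\}$.
The size $|A|$ of a multiset $A$ is counted with multiplicity. Bit strings
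are identified with column vectors over $\F$. Hoeffding's inequality
\cite{Hoeffding} is used in the following form: a binomial random variable
with $M$ trials exceeds its mean by more than $\delta M$ with probability
at most $e^{-2\delta^2M}$, and the same bound holds for the lower tail.

\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:key} recall the model and state the
capacity theorems, first without a key and then with one. The proofs are
in Section~\ref{sec:proof}, and Section~\ref{sec:discussion} records what
else they yield.

\section{The DNA Storage Wiretap Channel Model}\label{sec:model}

We follow \cite{VK}. The alphabet is $\Sigma=\{0,1\}$, and the length $L$
grows with $M$ in such a way that $L/\log M\to\beta>1$. A message of rate
$R$ is a uniformly distributed string $W$ of $w:=\lfloor MLR\rfloor$
bits.\footnote{Message and key lengths are rounded down to whole bits, as
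in \cite[Appendix~E]{VK}.} Using a possibly stochastic encoder, Alice maps
$W$ to molecules $X_1,\ldots,X_M\in\Sigma^L$, which need not be distinct.

Let $P=(p_0,p_1,\ldots)$ and $Q=(q_0,q_1,\ldots)$ be arbitrary
distributions on the non-negative integers. Draw $N_1,\ldots,N_M$ from $P$
and $N'_1,\ldots,N'_M$ from $Q$, independently of one another and of
everything that Alice holds. Bob observes the multiset $Y$ formed by
taking $N_i$ copies of $X_i$ for every $i$. Eve observes the multiset $Z$
formed in the same way from the $N'_i$. Bob computes an estimate
$\widehat W$ of the message from $Y$. The rate $R$ is \emph{achievable} if
some sequence of encoders and decoders satisfies
\begin{equation}\label{eq:criteria}
  P_e:=\PP\{\widehat W\ne W\}\to0
  \qquad\text{and}\qquad I(W;Z)\to0
\end{equation}
as $M\to\infty$. The \emph{secure storage capacity} $C_s$ is the supremum
of the achievable rates.

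\begin{theorem}[{\cite[Theorem~2]{VK}}]\label{thm:nokey}
If $q_0\ge p_0$, then
\[
  C_s=\Big(1-\frac1\beta\Big)(q_0-p_0).
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\section{The Model with a Shared Key}\label{sec:key}

Suppose now that Alice and Bob also hold a uniformly distributed string
$K$ of $k:=\lfloor ML\rk\rfloor$ bits, independent of $W$, where
$\rk\ge0$. The encoder and the decoder may depend on $K$, while Eve still
observes only $Z$. Let $C_s(\rk)$ be the supremum of the rates at which
\eqref{eq:criteria} can be met in this setting.

\begin{theorem}[{\cite[Theorem~3]{VK}}]\label{thm:key}
For all $P$, $Q$ and $\rk\ge0$,
\begin{equation}\label{eq:capacity}
  C_s(\rk)=\min\Big\{\Big(1-\frac1\beta\Big)[q_0-p_0]^++\rk,\ \
  \Big(1-\frac1\beta\Big)(1-p_0)\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:nokey} and Theorem~\ref{thm:key}}
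\label{sec:proof}

Theorem~\ref{thm:nokey} is the case $\rk=0$ of Theorem~\ref{thm:key}, so
we prove the latter. Put
\[
  r:=\lceil\log M\rceil,\qquad \ell:=L-r,\qquad \alpha:=1-1/\beta .
\]
Then $\ell/L\to\alpha>0$, and we take $M$ large enough that $\ell\ge1$.
The sets of positions sampled by Bob and by Eve are
\[
  \cB:=\{i:N_i>0\}\qquad\text{and}\qquad \cE:=\{i:N'_i>0\}.
\]
Their sizes are binomial, with means $M(1-p_0)$ and $M(1-q_0)$.

\subsection{Achievability part}\label{sec:achievability}

The rate $0$ is trivially achievable. Let $R>0$ be smaller than the
right-hand side of \eqref{eq:capacity}. We can then fix $\delta>0$ such
that $R<\alpha(1-p_0-2\delta)$ and, in case $R>\rk$, also
$R-\rk<\alpha(q_0-p_0-4\delta)$. Set
\[
  t:=\lfloor M\ell(1-p_0-2\delta)\rfloor
  \qquad\text{and}\qquad s:=[w-k]^+ .
\]
Since $s>0$ forces $R>\rk$, the choice of $\delta$ ensures that, for all
large $M$, we have $t\ge w$ and
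\begin{equation}\label{eq:slack}
  t-s\ge M\ell(1-q_0+2\delta)\qquad\text{whenever } s>0 .
\end{equation}

\subsubsection{Encoding}
Alice adds a separate key bit to each of the first $w-s=\min\{w,k\}$
message bits, and appends $t-w$ fresh uniform bits. The resulting vector
$U'\in\F^{t-s}$ is uniform and independent of $W$. Let $U''$ consist of
the last $s$ message bits, and let $U\in\F^t$ be $U'$ followed by $U''$.

Let $G=[\,G'\ \ G''\,]$ be a public binary $M\ell\times t$ matrix, to be
chosen below, where $G'$ has $t-s$ columns. Alice cuts $GU=G'U'+G''U''$
into $M$ blocks of $\ell$ bits. The molecule $X_i$ is the $r$-bit binary
expansion of $i-1$, followed by the $i$th block. For $S\subseteq[M]$, the
subscript $S$ on a matrix selects the rows that belong to the blocks in
$S$.

\subsubsection{Recoverability and secrecy}
Consider the events
\begin{align*}
  \Fm&:=\{\text{the columns of $G_\cB$ are linearly dependent}\},\\
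  \Fw&:=\{\text{$s>0$ and the rows of $G'_\cE$ are linearly dependent}\}.
\end{align*}
Bob reads $\cB$ and $G_\cB U$ from $Y$. Outside $\Fm$, he solves for $U$
and subtracts the key to obtain $W$. Hence $P_e\le\PP(\Fm)$.

For a fixed set $S$, the vector $G_SU$ is independent of $W$ in each of
two cases. If $s=0$, this holds because $U=U'$. If the rows of $G'_S$ are
linearly independent, then $G'_SU'$ is uniform and independent of $W$, and
therefore so is $G'_SU'+G''_SU''$. In any other case, we still have
$I(W;G_SU)\le w$. Now $N':=(N'_1,\ldots,N'_M)$ is independent of $(W,U)$,
and $Z$ is a function of $N'$ and $G_\cE U$. It follows that
\[
  I(W;Z)\le I(W;Z\mid N')
  \le\sum_{S\subseteq[M]}\PP\{\cE=S\}\,I(W;G_SU)\le w\,\PP(\Fw).
\]

\subsubsection{Choice of the matrix}
Let the entries of $G$ be independent uniform bits. The probability that
$a$ independent uniform vectors in $\F^b$ are linearly dependent is at
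most $2^{a-b}$, because each of their $2^a-1$ non-trivial combinations
vanishes with probability $2^{-b}$.

If $|\cB|\ge M(1-p_0-\delta)$, then $G_\cB$ has $t$ columns, each of
length at least $t+\delta M\ell$. If $s>0$ and $|\cE|\le M(1-q_0+\delta)$,
then by \eqref{eq:slack}, $G'_\cE$ has at most $t-s-\delta M\ell$ rows,
each of length $t-s$. By Hoeffding's inequality, each of these two
conditions on $|\cB|$ and $|\cE|$ fails with probability at most
$e^{-2\delta^2M}$. Thus, on average over $G$,
\[
  \PP(\Fm)+\PP(\Fw)\le
  \eta:=2\big(e^{-2\delta^2M}+2^{-\delta M\ell}\big).
\]
Fix a matrix $G$ for which this inequality holds. Then $P_e\le\eta$ and
$I(W;Z)\le w\eta$. Both bounds tend to zero, as $w=O(M\log M)$. Hence $R$
is achievable.

\subsection{Converse part}\label{sec:converse}

\subsubsection{Counting multisets}
The number of multisets of size at most $M$ over a set of $n$ elements is
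\begin{equation}\label{eq:stars}
  \binom{n+M}{M}\le2^{n+M}.
\end{equation}
We apply this count twice.

\begin{lemma}\label{lem:count}
Let $A$ be a random multiset over $\Sigma^L$ with $|A|\le M$.
\begin{enumerate}
\item[(i)] We have $H(A)\le\ell\,\E|A|+3M$.
\item[(ii)] If every element of $A$ occurs in $Z$, then
$H(A\mid Z)\le2M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $T$ be the multiset of the $r$-bit prefixes of the elements of
$A$. There are $2^r\le2M$ possible prefixes, so \eqref{eq:stars} gives
$H(T)\le3M$. Given $T$, we specify $A$ by attaching an $\ell$-bit suffix
to each of the $|T|=|A|$ prefixes. Hence $H(A\mid T)\le\ell\,\E|A|$.

(ii) Given $Z$, the elements of $A$ lie in a known set of at most $M$
strings, namely the distinct elements of $Z$. By \eqref{eq:stars}, this
leaves at most $2^{2M}$ possibilities for $A$.
\end{proof}

\subsubsection{Coupling the two channels}
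Fix any encoder and decoder. The quantity $P_e$ depends only on the law of
$(W,K,Y)$, and $I(W;Z)$ only on the law of $(W,Z)$. We are therefore free
to make the two channels dependent. Take $V_1,\ldots,V_M$ i.i.d.\ uniform
on $(0,1)$, independent of $(W,K,X_1,\ldots,X_M)$, and set
\[
  N_i:=\min\{n:p_0+\cdots+p_n\ge V_i\},\qquad
  N'_i:=\min\{n:q_0+\cdots+q_n\ge V_i\}.
\]
Each channel retains its law, and $i\in\cB\setminus\cE$ exactly when
$p_0<V_i\le q_0$. Therefore,
\begin{equation}\label{eq:gap}
  \E|\cB\setminus\cE|=M[q_0-p_0]^+ .
\end{equation}

\subsubsection{Bounding the rate}
For $S\subseteq[M]$, let $X_S$ be the \emph{multiset} of the molecules
$X_i$, $i\in S$. Given $(W,K,X_1,\ldots,X_M,\cB)$, the numbers $N_i$,
$i\in\cB$, are i.i.d.\ with the law $P$ conditioned on being positive. So
the conditional law of $Y$ depends only on $X_\cB$, that is,
$(W,K)-X_\cB-Y$ is a Markov chain. By Fano's inequality and the data
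processing inequality,
\begin{equation}\label{eq:fano}
  (1-P_e)\,w-1\le I(W;Y,K)\le I(W;X_\cB,K).
\end{equation}
We bound the right-hand side in two ways. First, since $W$ and $K$ are
independent, Lemma~\ref{lem:count}(i) gives
\begin{equation}\label{eq:first}
  I(W;X_\cB,K)=I(W;X_\cB\mid K)\le H(X_\cB)\le M\ell(1-p_0)+3M .
\end{equation}
Second,
\begin{align}
  I(W;X_\cB,K)
  &\stackrel{(a)}{\le}I(W;Z)+H(X_\cB,K\mid Z)\notag\\
  &\stackrel{(b)}{\le}I(W;Z)+H(K)+H(X_{\cB\cap\cE}\mid Z)
     +H(X_{\cB\setminus\cE})\notag\\
  &\stackrel{(c)}{\le}I(W;Z)+k+M\ell\,[q_0-p_0]^++5M .\label{eq:second}
\end{align}
Here $(a)$ is the chain rule applied to $I(W;Z,X_\cB,K)$, and $(b)$ holds
because $X_\cB$ is the multiset sum of $X_{\cB\cap\cE}$ and
$X_{\cB\setminus\cE}$. In $(c)$, we apply Lemma~\ref{lem:count}(ii) to
$X_{\cB\cap\cE}$, all of whose elements occur in $Z$, and
Lemma~\ref{lem:count}(i) with \eqref{eq:gap} to $X_{\cB\setminus\cE}$.

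Now let $R$ be achievable. Divide \eqref{eq:fano}--\eqref{eq:second} by
$ML$ and let $M\to\infty$. Using \eqref{eq:criteria}, $\ell/L\to\alpha$
and $L\to\infty$, we obtain
\[
  R\le\alpha(1-p_0)\qquad\text{and}\qquad R\le\alpha[q_0-p_0]^++\rk .
\]
This completes the proof of Theorem~\ref{thm:key}. \hfill$\square$

\begin{remark}
Taking $q_0=1$ in Theorem~\ref{thm:nokey} makes $Z$ empty. The argument
above thus includes a proof of the capacity formula
$(1-1/\beta)(1-p_0)$ of \cite[Theorem~1]{SH}.
\end{remark}

\section{Discussion}\label{sec:discussion}

The proof shows why only $p_0$ and $q_0$ enter the capacity, and why
indexing is optimal. By Lemma~\ref{lem:count}, both the multiplicities of
the sampled molecules and their $r$-bit prefixes can be described in
$O(M)$ bits, whatever the code. Only the $\ell$-bit suffixes can
contribute to the rate, and these are where an index-based code places its
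payload.

It also shows that \eqref{eq:capacity} is insensitive to the choice of
criteria. The converse uses only $P_e\to0$ and the weak secrecy condition
$I(W;Z)=o(ML)$. On the other hand, the analysis in
Section~\ref{sec:achievability} never uses the uniformity of $W$. A single
code therefore has error probability at most $\eta$ for every message, and
leaks at most $w\eta$ bits under every message distribution. Both bounds
are exponentially small in $M$.

The argument does rely on the reads being noise-free. With substitution
errors, a molecule sampled by Eve need not occur in $Z$, and
Lemma~\ref{lem:count}(ii) no longer applies. We make no claim about the
noisy model proposed in \cite[Section~V]{VK}.

\end{document}
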